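\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\op}{\operatorname}
\newcommand{\Perf}{{\calA_g^{\op{Perf}}}}
\newcommand{\Sat}{{\calA_g^{\op{Sat}}}}
\newcommand{\Sp}{\op{Sp}}
\newcommand{\GL}{\op{GL}}
\newcommand{\grad}{\op{grad}}
\newcommand{\NS}{\sigma_{\rm NS}}
\newcommand{\tn}{\theta_{\rm null}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}
\title[Theta gradients and intermediate Jacobians]{Theta gradients at the boundary and the class of the locus of intermediate Jacobians}
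\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the locus of principally polarized abelian varieties of dimension $g\le5$ whose theta divisor is singular at an odd two-torsion point, and compute the class of its closure in the perfect cone compactification. For $g=5$ one of its two components is the locus of intermediate Jacobians of cubic threefolds. Grushevsky and Hulek derived a formula for this class from a case-by-case study of semi-abelic varieties. We replace that study by one Fourier expansion and one dimension estimate.

The argument shows that their formula holds as stated only for $g\le3$. We determine the boundary terms that must be subtracted for $g=4,5$, show that they do not affect the tautological projection, and confirm the correction in genus 4 by an independent intersection number.
\end{abstract}
\maketitle

\setcounter{section}{-1}
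\section{Introduction}

A basic problem about the moduli space $\calA_g$ of complex principally polarized abelian varieties (ppav) is to find the classes of its geometrically defined subvarieties, and of their closures in a compactification. The tautological ring, generated by the Chern classes $\lambda_i$ of the Hodge bundle $\EE$, is well understood through the work of van der Geer \cite{vdg}. The class of a closure usually involves boundary cycles as well, and to find these one has to know how the equations of the subvariety degenerate.

A natural example is the locus $I^{(g)}\subset\calA_g$ where the theta divisor is singular at an odd two-torsion point. Casalaina-Martin and Friedman \cite{cmf,cm} showed that its indecomposable points in genus 5 are the intermediate Jacobians of cubic threefolds and their limits. Its equations are the gradients of the odd theta functions. Grushevsky and Salvati Manni \cite{gsm09} studied their degenerations in torus rank one, and conjectured that $I^{(g)}$ has codimension $g$.

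Grushevsky and Hulek \cite[Theorem 1.3]{gh12} then gave a formula, for $g\le5$, for the class of the closure of $I^{(g)}$ in the perfect cone compactification $\Perf$. They extend the gradients to sections of vector bundles of rank $g$ and take top Chern classes. The hard step is to control the zeros of these sections on the boundary. For this they use \cite[Theorem 1.3]{gh11}, which asserts that no component of the zero locus lies there. Its proof goes through a dozen types of semi-abelic varieties, finding for each the theta divisor, the involution and its fixed points. One more type was added in \cite{gh13}; see also \cite{ght}.

In this paper we find the boundary zeros directly from the theta series, using neither semi-abelic varieties nor a list of strata. It turns out that the zero locus \emph{does} have boundary components for $g=4,5$, so that the formula of \cite{gh12} is false as stated in these two genera. We therefore prove a corrected formula, for all $g\le5$. As far as we know, the correction is new.

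\section{Statement of results}

We work with stacks, and with Chow groups with rational coefficients. The class of a locus is that of the reduced substack.

A cone of the perfect cone decomposition has the form $\sigma=\sum_{i=1}^k\RR_{\ge0}\,\ell_i\ell_i^t$, where $\pm\ell_1,\dots,\pm\ell_k\in\ZZ^g$ are the minimal vectors of a positive definite quadratic form. Its \emph{rank} $r$ is the dimension of the span of the $\ell_i$. The stratum $\beta(\sigma)\subset\Perf$ has codimension $\dim\sigma\ge r$ and maps onto $\calA_{g-r}$. Cones of dimension at most 5 are \emph{basic}, that is, the $\ell_i\ell_i^t$ are part of a basis of the lattice of integral symmetric matrices \cite[Theorem 1]{dhs}. Thus for $g\le5$ the union of the strata of codimension at most $g$ is smooth. It has the same group $CH^g$ as $\Perf$, and we take products of divisors there.

A characteristic $m=(\ep,\de)\in(\ZZ/2\ZZ)^{2g}$ has the parity of $\ep^t\de$. Let $p:\Perf(2)\to\Perf$ be the level two cover, of degree $N=|\Sp(2g,\ZZ/2\ZZ)|$. Its boundary divisors $\de_n$ are labeled by the non-zero $n\in(\ZZ/2\ZZ)^{2g}$. For odd $m$ put $Z_m=\{n\mid m+n\text{ is even}\}$, and set
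$$
 R_g:=\frac1N\sum_{m\ \rm odd}\ \sum_{i=0}^g p_*\left(\lambda_{g-i}\Big(\frac{\lambda_1}2-\frac14\sum_{n\in Z_m}\de_n\Big)^i\right).
$$
The formula of \cite{gh12} reads $[\overline{I^{(g)}}]=R_g$.

Two kinds of cones enter the correction. The \emph{standard cone} $\sigma_r$ is given by the unit vectors $e_1,\dots,e_r$. We write $I_r^{(g)}\subset\beta(\sigma_r)$ for the preimage of $I^{(g-r)}$, which is empty if $g-r\le2$. The \emph{non-standard cone} $\NS$ of \cite{gh13,ght} is given, for $g=5$, by
$$
 e_1,\ e_2,\ e_3,\ e_4,\ 2e_5-e_1-e_2-e_3-e_4 .
$$
Up to sign, these are the minimal vectors of the form for which they are orthonormal.

\begin{thm}\label{main}
For $g\le5$ every component of $I^{(g)}$ has codimension $g$, and in $CH^g(\Perf)$ we have
$$
 [\overline{I^{(g)}}]=
 \begin{cases}
  R_g&\text{if }g\le3,\\[2pt]
  R_4-[\overline{I_1^{(4)}}]&\text{if }g=4,\\[2pt]
  R_5-[\overline{I_1^{(5)}}]-[\overline{I_2^{(5)}}]-\frac12[\overline{\beta(\NS)}]&\text{if }g=5.
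 \end{cases}
$$
\end{thm}

In \cite{gh12} the formula is also asserted in any genus satisfying the following hypothesis: $I^{(g)}$ has pure codimension $g$, and its closure is the whole zero locus of the extended gradients. The last part of the next statement shows that this adds no further cases.

\begin{cor}\label{cor}
\begin{enumerate}
\item For $g=4,5$ the classes $[\overline{I^{(g)}}]$ and $R_g$ are not numerically equivalent.
\item For $g\le5$ they have the same restriction to $\calA_g$, the same pushforward to the Satake compactification $\Sat$, and the same projection to the tautological ring.
\item The hypothesis above fails for every $g\ge4$.
\end{enumerate}
\end{cor}

The proof separates two cases by parity. If some $\ell_i^t\ep$ is odd, the gradient restricts on the stratum to the value and first derivatives of a truncated theta function. One estimate, proposition \ref{estimate}, shows that these have too few common zeros to contribute. If all $\ell_i^t\ep$ are even, we can write down the ideal of the zero scheme, and this gives the correction terms.

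The description of $I^{(g)}$ in \cite{cm} is used only in lemma \ref{reduced}, to see that the gradients vanish with multiplicity one on $\calA_g$. Without that lemma we get the same formula, with each $I^{(h)}$ counted with its scheme-theoretic multiplicities.

\section{Theta gradients near a boundary stratum}\label{sec:exp}

Let $\calH_g$ be the Siegel space, and write $\ee(x)=\exp(2\pi ix)$. We represent characteristics by integer vectors. Then
$$
 \theta_m(\tau,z)=\sum_{v\in\ep+2\ZZ^g}a_v(\tau)\,\ee(v^tz/2),\qquad
 a_v(\tau):=\ee(v^t\tau v/8+v^t\de/4).
$$
From now on $m$ is odd, so that $a_{-v}=-a_v$. We put
$$
 F_m(\tau):=\frac1{\pi i}\grad_z\theta_m(\tau,z)|_{z=0}=\sum_{v\in\ep+2\ZZ^g}a_v(\tau)\,v ,
$$
and note that $v$ and $-v$ give equal terms. By the theta transformation formula \cite{igusa}, $F_m$ is a section of $\EE\otimes L$ on $\calA_g(8)$, where $L^{\otimes2}=\det\EE$, and $\Sp(2g,\ZZ)$ permutes these sections up to constants. The union of their zero schemes $G_m\subset\calA_g(8)$ is supported on the preimage of $I^{(g)}$.

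Let $X=\Perf(8)$, with covering map $\rho:X\to\Perf$. Let $\Delta_m$ be the sum of the boundary divisors of $X$ lying over the $\de_n$ with $n\in Z_m$. The action of $\Sp(2g,\ZZ)$ on characteristics is affine and preserves parity, and its linear part is the action on the labels $n$. So it permutes the $\Delta_m$ in the same way as the $F_m$.

We recall the toroidal charts \cite{namikawa}. Using $\Sp(2g,\ZZ)$, we may assume that a given stratum $\beta\subset X$ lies at the standard cusp, and that the vectors $\ell_i$ of its cone $\sigma$ span $\QQ^r\times0$. If $\sigma$ is equivalent to $\sigma_r$ or $\NS$, we take it equal to that cone. Put $h=g-r$, and let $\calD_{g,h}$ be the set of complex symmetric $g\times g$ matrices
$$
 \begin{pmatrix}\omega&b^t\\ b&\tau'\end{pmatrix}\qquad\text{with }\tau'\in\calH_h .
$$
Suppose that $\sigma$ is basic, and write
$$
 \tau=\tau_0+\sum_{i=1}^k s_i\,\ell_i\ell_i^t,\qquad t_i=\ee(s_i/8),
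$$
with $\tau_0\in\calD_{g,h}$ in a fixed linear complement to $\CC\sigma$. Then $(t,\tau_0)$ are local coordinates on $X$ along $\beta=\{t=0\}$, and $\rho$ is locally given by $t_i\mapsto t_i^8$. The divisor $\{t_i=0\}$ has label $(0,\ell_i)$, so it belongs to $\Delta_m$ exactly when $\ell_i^t\ep$ is odd.

The canonical extension of $\EE$ to $X$ has the frame $dz_1,\dots,dz_g$ in every toroidal chart \cite{mum77}. We extend $L$ by the frames $(dz_1\wedge\dots\wedge dz_g)^{1/2}$, which differ by units on overlaps because their squares do. In these frames
\begin{equation}\label{expansion}
 F_m=\sum_{v\in\ep+2\ZZ^g}a_v(\tau_0)\,v\,\prod_{i=1}^k t_i^{(\ell_i^tv)^2}.
\end{equation}
This is a convergent power series in $t$. Hence $F_m$ extends to the normal projective variety $X$, and in particular is algebraic. If $\ell_i^t\ep$ is odd, then every term is divisible by $t_i$. Dividing by these $t_i$ gives a section $\tilde F_m$ of $\EE\otimes L(-\Delta_m)$ on the smooth locus of $X$. This is the extended gradient of \cite{gh12}, and we denote its zero scheme by $V_m$.

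The cover $X\to\Perf(2)$ is ramified to order 4 along the boundary, so $\frac14\sum_{n\in Z_m}\de_n$ pulls back to $\Delta_m$. By the splitting principle,
\begin{equation}\label{chern}
 \rho^*R_g=\sum_{m\ \rm odd}c_g\big(\EE\otimes L(-\Delta_m)\big).
\end{equation}

Finally, \eqref{expansion} gives
\begin{equation}\label{restriction}
 \tilde F_m|_\beta=\sum_{v\in S}a_v(\tau_0)\,v,\qquad
 S:=\{v\in\ep+2\ZZ^g\mid |\ell_i^tv|\le1\text{ for all }i\}.
\end{equation}
The set $S$ is the product of a finite subset of $\ZZ^r$ with a coset of $2\ZZ^h$, so this sum is holomorphic on all of $\calD_{g,h}$. Translation by $\CC\sigma$ multiplies it by a non-zero scalar, because each $(\ell_i^tv)^2$ is constant on $S$. We may therefore compute the codimension of $V_m\cap\beta$ in $\beta$ on $\calD_{g,h}$.

\section{Perfect cones of small dimension}

We need to know when $S$ is non-empty. Call $\sigma$ \emph{unimodular} if every linearly independent subset of the $\ell_i$ is part of a basis of $\ZZ^g$. The next lemma combines the classical bound on the index of minimal vectors (see \cite{martinet}) with the usual integrality argument for unimodular systems.

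\begin{lm}\label{cones}
Let $g\le5$, and let $\sigma$ be a perfect cone of dimension at most $5$.
\begin{enumerate}
\item Either $\sigma$ is unimodular, or $g=5$ and $\sigma$ is $\GL(5,\ZZ)$-equivalent to $\NS$.
\item If some $\ell_i^t\ep$ is odd, then $S\ne\emptyset$.
\end{enumerate}
\end{lm}

\begin{proof}
(1) Since $\sigma$ is basic, $k\le5$. Scale the form so that the $\ell_i$ have length one. By Hadamard's inequality, $j$ independent vectors among them generate a lattice of index at most $\gamma_j^{j/2}$ in its saturation, where $\gamma_j$ is the Hermite constant. For $j=1,\dots,5$ one has $\gamma_j^j=1,\frac43,2,4,8$ (see \cite{martinet}), so the index is 1 or 2.

If it is 2, then $\frac12\sum_{i\in J}\ell_i\in\ZZ^g$ for some non-empty subset $J$ of these vectors. All the vectors $\frac12\sum_{i\in J}\pm\ell_i$ are then integral and non-zero, and the mean of their squared lengths is $|J|/4$. So $|J|\ge4$. If $|J|=4$ they are all minimal, which contradicts $k\le5$. Hence $|J|=k=g=5$, and in the basis $\ell_1,\dots,\ell_4,\frac12\sum\ell_i$ the cone is $\NS$.

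(2) Suppose that $\sigma$ is unimodular. The polytope
$$
 \big\{u\in\RR^r\times0\ \big|\ \lfloor\ell_i^t\ep/2\rfloor\le\ell_i^tu\le\lceil\ell_i^t\ep/2\rceil\text{ for all }i\big\}
$$
is bounded and contains the projection of $\ep/2$, so it has a vertex $u$. There $r$ independent $\ell_i$ take integer values. They form a basis of $\ZZ^r\times0$, so $u$ is integral and $\ep-2u\in S$.

For $\NS$, the map $v\mapsto(\ell_i^tv)_i$ identifies $\ZZ^5$ with the lattice $\mathsf D_5$ of integer vectors with even sum. Let $x$ be the image of $\ep$, and let $y\in\{0,1\}^5$ be congruent to $x$ modulo 2. By assumption $y\ne0$. After changing the sign of one non-zero entry of $y$ if necessary, $(x-y)/2\in\mathsf D_5$. Then $y$ is the image of an element of $S$.
\end{proof}

\section{Singularities of truncated theta functions}

Let $n=s+h$, and let $T\subset\ZZ^s$ be finite and non-empty. On $\calD_{n,h}\times\CC^n$ we consider the \emph{truncated theta function}
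$$
 \varphi(\tau,z)=\sum_{u\in T\times\ZZ^h}\ee(u^t\tau u/2+u^tz).
$$

\begin{prop}\label{estimate}
Every component of $\Sigma=\{\varphi=0,\ \grad_z\varphi=0\}$ has codimension at least $h+1$ in $\calD_{n,h}\times\CC^n$.
\end{prop}

For $s=0$ this is a theorem of Debarre and of Ciliberto and van der Geer \cite[Theorem 2.4]{cvdg}. Our proof adapts the method of \cite{cvdg} to semi-abelian varieties. The use of the heat equation goes back to Andreotti and Mayer \cite{am}.

\begin{proof}
The group $\calG_\tau=\CC^n/(\ZZ^n+\tau(0\times\ZZ^h))$ is an extension of the abelian variety $A_{\tau'}$ by $(\CC^*)^s$. Writing $z=(z'',z')\in\CC^s\times\CC^h$, we have
$$
 \varphi(\tau,z)=\sum_{w\in T}\ee(w^t\omega w/2+w^tz'')\,\theta_0(\tau',z'+bw).
$$
The summands are sections of the pullback to $\calG_\tau$ of the theta bundle of $A_{\tau'}$, and they are eigenvectors of the torus with distinct weights. Thus $\varphi(\tau,\cdot)$ is a non-zero algebraic section, and the fiber $\Sigma_\tau$ is the preimage of an algebraic subset of $\calG_\tau$.

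Suppose that a component $Z$ of $\Sigma$ has codimension at most $h$. Let $d\ge2$ be the least order of a $z$-derivative of $\varphi$ that does not vanish identically on $Z$. Choose a $z$-derivative $\psi$ of order $d-2$ whose Hessian $H$ in $z$ is not identically zero on $Z$. Both $\psi$ and $\grad_z\psi$ vanish on $Z$.

Replace $Z$ by a small neighborhood of a general point. Then $Z$ is smooth and open in $\Sigma$, and $H$ is nowhere zero on it. Moreover $Z$ submerses onto a submanifold $M\subset\calD_{n,h}$, of codimension $c$ say, with connected fibers $Z_\tau$. Our assumption says that $\dim Z_\tau\ge c+s$.

Differentiating $\grad_z\psi=0$ along $Z_\tau$ shows that the tangent spaces of $Z_\tau$ lie in $\ker H$. Therefore
\begin{equation}\label{rank}
 c+\op{rank}H\le h .
\end{equation}
The heat equation reads $d\psi=\frac1{4\pi i}\op{tr}(H\,d\tau)+(\grad_z\psi)^t dz$. Differentiating $\psi=0$ along $Z$ thus shows that $H$ lies in the conormal space $N_\tau$ of $M$, which has dimension $c$.

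Fix $\tau\in M$. The map $[H]:Z_\tau\to\PP(N_\tau)$ is read off from the leading Taylor term of an algebraic section. It is therefore the restriction of a rational map on the Zariski closure of the image of $Z_\tau$ in $\calG_\tau$. This closure has the same dimension as $Z_\tau$, since $Z_\tau$ is open in $\Sigma_\tau$. A component $Y$ of a general fiber has dimension at least $(c+s)-(c-1)=s+1$, and its general tangent spaces lie in the kernel of one fixed non-zero matrix.

So a non-zero invariant one-form vanishes on $Y$, and hence on the connected algebraic subgroup $K$ generated by $Y-Y$. Thus $K\ne\calG_\tau$. Since $\dim K>s$, the image of $K$ in $A_{\tau'}$ is non-zero. Either $A_{\tau'}$ is not simple, or $K$ maps onto $A_{\tau'}$. In the second case $\calG_\tau/K$ is a non-trivial torus, and $\calG_\tau$ has a non-trivial character. Accordingly, every $\tau\in M$ satisfies one of the following conditions:
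\begin{itemize}
\item[(a)] $\tau'\in\gamma(\calH_a\times\calH_{h-a})$ for some $0<a<h$ and $\gamma\in\Sp(2h,\QQ)$;
\item[(b)] $bw\in\ZZ^h+\tau'\ZZ^h$ for some non-zero $w\in\ZZ^s$.
\end{itemize}

These conditions define countably many closed submanifolds of $\calD_{n,h}$, and by Baire's theorem we may assume that $M$ lies in one of them. Those of type (b) have codimension $h$, contradicting \eqref{rank}. Those of type (a) have codimension $a(h-a)\ge h-1$. Here \eqref{rank} forces $H$ to have rank one and $M$ to be open in the submanifold. But the conormal vectors of $\calH_a\times\calH_{h-a}$ are symmetric matrices with zero diagonal blocks, so they have even rank, and $\gamma$ acts on cotangent vectors by congruence. This is a contradiction.
\end{proof}

\section{The zero scheme and its class}

For a stratum of rank $r$, we write $m'=(\ep',\de')$ for the characteristic formed by the last $h=g-r$ entries of $\ep$ and $\de$.

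\begin{prop}\label{zeros}
Let $g\le5$. Every component of $G_m$ has codimension $g$. If $\beta\subset X$ is a boundary stratum of codimension $k\le g$, placed as in section \ref{sec:exp}, then $V_m\cap\beta$ has codimension greater than $g$ in $X$, except in the following two cases.
\begin{itemize}
\item[(A)] $\sigma=\sigma_r$ and $\ep\equiv(0,\ep')\bmod2$. Then $V_m\cap\beta=\{F_{m'}(\tau')=0\}$. Each of its components has codimension $g$ in $X$, and at a general point of it the ideal of $V_m$ is $(t_1^4,\dots,t_r^4,F_{m'}(\tau'))$.
\item[(B)] $\sigma=\NS$ and $\ep\equiv e_5\bmod2$. Then along $\beta$ the ideal of $V_m$ is $(t_1^4,\dots,t_5^4)$.
\end{itemize}
\end{prop}

\begin{proof}
We use induction on $g$, and begin with the boundary.

\smallskip
\emph{Suppose that some $\ell_i^t\ep$ is odd}, say for $i=1$. Then $\ell_1^tv=\pm1$ on $S=-S$, and by lemma \ref{cones} there is a $v_0\in S$ with $\ell_1^tv_0=1$. We have $\ZZ^g=\ZZ v_0\oplus\Lambda$, where $\Lambda=\ell_1^\perp\cong\ZZ^{r-1}\times\ZZ^h$. The elements of $S$ with $\ell_1^tv=1$ are the $v_0+2u$ with $u\in T\times\ZZ^h$, for a finite non-empty set $T\subset\ZZ^{r-1}$.

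For $\tau\in\calD_{g,h}$, let $\tau_*$ be the restriction of the bilinear form $\tau$ to $\Lambda$, and let $z$ be the linear form $u\mapsto u^t(\tau v_0+\de)/2$ on $\Lambda$. Then $a_{v_0+2u}=a_{v_0}\,\ee(u^t\tau_*u/2+u^tz)$. Pairing $v$ with $-v$ in \eqref{restriction}, we get
$$
 \sum_{v\in S}a_v(\tau)\,v=2a_{v_0}(\tau)\Big(\varphi(\tau_*,z)\,v_0+\frac1{\pi i}\grad_z\varphi(\tau_*,z)\Big),
$$
where the gradient lies in $\Lambda\otimes\CC$. The map $\tau\mapsto(\tau_*,z)$ is a submersion to $\calD_{g-1,h}\times\CC^{g-1}$. By proposition \ref{estimate}, the codimension of $V_m\cap\beta$ in $X$ is at least $k+h+1\ge g+1$.

\smallskip
\emph{Suppose that all $\ell_i^t\ep$ are even}, so that $\tilde F_m=F_m$ near $\beta$. If $\sigma$ is unimodular, the $\ell_i$ generate $\ZZ^r\times0$. Then $\ep\equiv(0,\ep')$, the characteristic $m'$ is odd, and \eqref{restriction} equals $(0,F_{m'}(\tau'))$. By induction, each component of $V_m\cap\beta$ has codimension $k+h$ in $X$. This exceeds $g$ unless $k=r$, that is, unless $\sigma=\sigma_r$. If $\sigma$ is not unimodular, then $\sigma=\NS$ by lemma \ref{cones}, and $\ep\equiv e_5$ because $\ep\not\equiv0$.

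We are thus in case (A) or (B). In both we have $k=r$, and we write $\ell_i^tv=2w_i$. The vector $w$ runs over $\ZZ^r$ in case (A), and over the vectors of $\ZZ^5$ with odd sum in case (B). By \eqref{expansion},
$$
 \ell_i^tF_m=\sum_v2w_i\,a_v(\tau_0)\prod_{j=1}^rt_j^{4w_j^2}=t_i^4\,\eta_i
$$
with $\eta_i$ holomorphic. Only $w=e_i$ and $w=-e_i$ contribute to $\eta_i|_\beta$, and they contribute equally.

In case (B), $w$ determines $v$, so $\eta_i|_\beta=4a_v(\tau_0)$ for a single $v$. This is a unit, and the ideal is as stated. In case (A), summing over the last $h$ entries of $v$ shows that $\eta_i|_\beta$ is a unit times $\theta_{m'}(\tau',be_i)$. For every $\tau'$ this is non-zero for general $b$. The remaining $h$ components of $F_m$ are congruent to $F_{m'}(\tau')$ modulo $(t_1^4,\dots,t_r^4)$, so the ideal is again as stated.

\smallskip
It remains to treat $G_m$. Its components have codimension at most $g$; suppose that one of them, $W$, has smaller codimension. A complete subvariety of $\calA_g$ has codimension at least $g$ \cite{vdg}, so $\overline W$ meets the boundary of $X$. The boundary is a $\QQ$-Cartier divisor, since the generators of each perfect cone lie on an affine hyperplane. The intersection therefore has a component of codimension at most $g$, and this must be the closure of one of the components in (A) or (B). But near a general point of those, $V_m$ is supported on the boundary, so that point cannot lie in $\overline W$.
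\end{proof}

In torus rank one, the expansions used above and the idea of this induction appear in \cite{gsm09}. The Jacobian computation for products in the next lemma is also found there.

\begin{lm}\label{reduced}
For $g\le5$ the cycle $\sum_m[G_m]$ is reduced.
\end{lm}

\begin{proof}
For $g\le2$ a theta divisor has no triple points, and the cycle is zero. For $3\le g\le5$ the components of $I^{(g)}$ are $\calA_1\times\tn^{(g-1)}$ and, if $g=5$, the closure of the locus of intermediate Jacobians \cite[Section 2.3]{cm}. Here $\tn^{(g-1)}\subset\calA_{g-1}$ is the divisor where an even theta constant vanishes. At its general point the theta divisor has a single singularity, an ordinary double point (see \cite{debarre} with its erratum, and \cite{gsm07}). The theta divisor of the intermediate Jacobian of a smooth cubic threefold has a single singularity, whose projectivized tangent cone is the cubic \cite{beauville}.

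So at a general point of each component exactly one $F_m$ vanishes. The cubic term $C$ of $\theta_m$ is either $z_1q(z_2,\dots,z_g)$ with $q$ non-degenerate, or a smooth cubic. In both cases the quadrics $\partial C/\partial z_i$ are linearly independent. By the heat equation they are, up to a constant, the differentials of the $g$ components of $F_m$.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
We work on the union of the strata of $X$ of codimension at most $g$, which is smooth. There $V_m$ has pure codimension $g$ by proposition \ref{zeros}, so $[V_m]=c_g(\EE\otimes L(-\Delta_m))$, even with integer coefficients \cite[Proposition 14.1]{fulton}. By \eqref{chern},
$$
 \rho^*R_g=\sum_{m\ \rm odd}[V_m].
$$

We count multiplicities in this sum. A reduced subvariety of a stratum of codimension $k$ pulls back under $\rho$ with multiplicity $8^k$. By lemma \ref{reduced}, the components meeting $\calA_g(8)$ give $\rho^*[\overline{I^{(g)}}]$.

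A component of type (A) determines $m'$, by lemma \ref{reduced} in genus $g-r$. It occurs for all $2^r$ choices of the first $r$ entries of $\de$, each time with multiplicity $4^r$. The total is $8^r$, so these components give $\rho^*[\overline{I_r^{(g)}}]$ for $1\le r\le g-3$.

A component of type (B) occurs for the 16 odd characteristics with $\ep\equiv e_5$, each time with multiplicity $4^5$. The total is $8^5/2$, so these components give $\frac12\rho^*[\overline{\beta(\NS)}]$. As $\rho^*$ is injective, the theorem follows.
\end{proof}

\begin{proof}[Proof of corollary \ref{cor}]
For $g=4,5$ the difference $R_g-[\overline{I^{(g)}}]$ is a non-zero effective cycle, so it has positive degree with respect to an ample class. This proves (1).

Each component of this cycle lies in the boundary and maps to $\Sat$ with fibers of positive dimension. Its restriction to $\calA_g$ and its pushforward to $\Sat$ thus vanish. By Goresky and Pardon \cite{gp}, on a smooth toroidal compactification with level structure the classes $\lambda_i$ are pulled back from the complex cohomology of the Satake compactification. Passing to such a compactification dominating $X$, we see that the cycle pairs to zero with all polynomials in the $\lambda_i$. These pairings define the tautological projection, which proves (2).

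For (3), apply \eqref{restriction} to $\sigma_1$ and $\ep=(0,\ep')$, in any genus $g\ge4$. It shows that $V_m$ contains $\{t_1=0,\ F_{m'}(\tau')=0\}$. This set is non-empty for suitable $m'$, as one sees from a product with three elliptic factors, and so it has codimension at most $g$. If $I^{(g)}$ has pure codimension $g$, its closure cannot contain a boundary locus of that size.
\end{proof}

\section{Genus 4: a numerical check}

Since theorem \ref{main} disagrees with a published formula, we test it by a computation that does not use the gradients. Let $D$ be the boundary divisor of $\Perf$. We pair each term of the genus 4 formula with $\lambda_3D^3$.

The class $\lambda_{g-1}$ vanishes on cycles of torus rank at least two. The rest of $D$ is the quotient by $\pm1$ of the universal abelian variety over $\calA_{g-1}$. On it $D$ restricts to $-2\Theta$, where $\Theta$ is the symmetric theta class trivialized along the zero section \cite{mum83}. The pushforward of $\Theta^j$ to $\calA_{g-1}$ is $(g-1)!$ for $j=g-1$, and multiplication by two shows that it is zero otherwise. Write $\langle\ \rangle_g$ for degrees on $\Perf$. For $j\ge1$ and a polynomial $P$ in the $\lambda_i$ we obtain
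$$
 \langle\lambda_{g-1}D^jP\rangle_g=
 \begin{cases}\frac12(-2)^{g-1}(g-1)!\,\langle\lambda_{g-1}P\rangle_{g-1}&\text{if }j=g,\\ 0&\text{otherwise.}\end{cases}
$$
The constant is $4$ for $g=3$ and $-24$ for $g=4$. Proportionality \cite{vdg} gives
$$
 \langle\lambda_1\rangle_1=\frac1{24},\qquad\langle\lambda_1\lambda_2\rangle_2=\frac1{5760},\qquad\langle\lambda_1^3\lambda_3\rangle_3=\frac1{1451520}.
$$

Modulo classes supported in torus rank at least two, $R_4$ is a polynomial in $D$ and the $\lambda_i$. Each $n$ lies in 64 of the sets $Z_m$, so the term linear in $D$ is $-(8\lambda_3+14\lambda_1^3)D$, in agreement with \cite{gh12}. As $\lambda_3^2=0$ in genus 3,
$$
 R_4\cdot\lambda_3D^3=\frac{14\cdot24}{1451520}=\frac1{4320}.
$$

The locus $\overline{I^{(4)}}$ is the birational image of $\calA_1^{\op{Perf}}\times\overline{\tn^{(3)}}$, and $[\overline{\tn^{(3)}}]=18\lambda_1-2D$ by \cite{mum83}. Since $\lambda_3D=0$ in genus 3, the class $\lambda_3D^3$ pulls back to $\lambda_1\times\lambda_2D^3$ on the product. Hence
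$$
 [\overline{I^{(4)}}]\cdot\lambda_3D^3=\frac1{24}\cdot18\cdot\frac4{5760}=\frac1{1920},
$$
which already shows that $[\overline{I^{(4)}}]\ne R_4$.

Finally, $I^{(3)}$ is the image of $\calA_1^3$ under a map of degree 6, so
$$
 [\overline{I_1^{(4)}}]\cdot\lambda_3D^3=-24\cdot\frac1{6\cdot24^3}=-\frac1{3456}.
$$
Indeed $\frac1{1920}=\frac1{4320}+\frac1{3456}$, as theorem \ref{main} requires.

\end{document}
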